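\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FM}{\mathbb{F}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\OM}{\mathbb{O}}
\newcommand{\KM}{\mathbb{K}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\sR}{{}^*\!R}
\newcommand{\cu}{\mathrm{c}}
\newcommand{\nc}{\mathrm{nc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\nor}{nor}

\begin{document}

\title[Harish-Chandra series and self-extensions]
{Harish-Chandra series, $q$-Schur algebras and self-extensions}
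\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In non-defining characteristic, the simple modules of $GL_n(q)$ are those of
certain $q$-Schur algebras, but the extensions between them are not. We
determine the difference, for all $n$, all $q$ and all primes $\ell$ not
dividing $q$: the group $\Ext^1$ between two simple modules is the direct sum
of the corresponding group for $q$-Schur algebras and of a branching term for
symmetric groups. In particular, we compute the self-extensions of every
simple module of $GL_n(q)$. Their dimension is a number of normal nodes, read
off from the Harish-Chandra label. The first step, a reduction to cuspidal
modules, is valid for every finite reductive group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Extensions between simple modules}

Let $G = GL_n(q)$, and let $k$ be an algebraically closed field of
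characteristic $\ell > 0$ not dividing $q$. The simple $kG$-modules were
classified in the 1980's by Dipper \cite{Dip} and James \cite{James}, who then
expressed the decomposition numbers of $G$ in terms of $q$-Schur algebras
\cite{DJ}. This was later explained by a Morita equivalence: the group algebra
has a quotient $C_G$, with the same simple modules, which is Morita equivalent
to a product of tensor products of $q$-Schur algebras \cite{Tak,CPS,BDK}.

After the simple modules and the decomposition numbers, one would like to know
the groups $\Ext^1_{kG}(D,D')$ for $D$ and $D'$ simple, that is, the quiver of
$kG$. Here the quotient $C_G$ loses information. It is quasi-hereditary, so its
simple modules have no non-split self-extensions, whereas those of $G$ often
do, already in blocks with cyclic defect. Two problems arise: to find the
arrows which are lost, and to determine $\Ext^1_{kG}(D,D)$ for every simple
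module $D$. Cline, Parshall and Scott showed that nothing is lost for the first
cohomology of $G$ when $\ell \nmid q - 1$ \cite{CPS}. Under the same assumption,
Shalotenko showed that the simple modules of the unipotent principal series have
no self-extensions \cite{Sha}. In this article we solve both problems in
general.

\subsection{The comparison theorem}

A simple $kG$-module $D$ has a cuspidal support, which is a multiset of simple
cuspidal modules of smaller general linear groups. If $\sigma$ is such a module
for $GL_d(q)$, let $X_\sigma(D)$ be the space of homomorphisms from $\sigma$ to
the Harish-Chandra restriction of $D$ to $GL_d(q) \times GL_{n-d}(q)$. It is a
module for the second factor. We will construct a split exact sequence
\begin{multline*}
0 \longrightarrow \Ext^1_{C_G}(D,D') \longrightarrow \Ext^1_{kG}(D,D') \\
\longrightarrow \bigoplus_\sigma \Ext^1(\sigma,\sigma) \otimes
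\Hom(X_\sigma(D),X_\sigma(D')) \longrightarrow 0
\end{multline*}
(Theorem \ref{th:sequence}). It comes from a criterion, valid for any finite
reductive group, which says that the failure of an extension of simple modules
to be a $C_G$-module is visible on the cuspidal parts of its Harish-Chandra
restrictions (Theorem \ref{th:criterion}).

Each factor on the right can then be identified. Let us say that $\sigma$ is
\emph{deformable} if it is the reduction of at least two ordinary irreducible
characters; this is an elementary congruence condition (Lemma
\ref{lem:lifts}). The space $\Ext^1(\sigma,\sigma)$ has dimension one if
$\sigma$ is deformable, and vanishes otherwise (Theorem \ref{th:cuspidal}). If
$\sigma$ is deformable and occurs $m$ times in the support of $D$, then
Harish-Chandra theory attaches to $D$ and $\sigma$ a simple module for the
symmetric group $\SG_m$, hence an $\ell$-regular partition $\mu_\sigma(D)$ of
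$m$. The second factor is a space of homomorphisms between restrictions of such
modules to $\SG_{m-1}$.

\subsection{Some explicit consequences}

For $D = D'$ we obtain a closed formula (Theorem \ref{th:main}):
\[
\dim \Ext^1_{kG}(D,D) = \sum_\sigma \nor(\mu_\sigma(D)),
\]
where $\sigma$ runs over the distinct deformable modules in the cuspidal support
of $D$, and $\nor$ is the number of normal nodes. Thus $D$ has no non-split
self-extension exactly when its support contains no deformable module.

In a unipotent block, this happens in two cases only. Either $\ell \nmid q-1$
and $D$ is in the principal series, or $\ell$ is odd and $q$ is a primitive root
modulo $\ell^2$. In the second case the unipotent blocks have the same quiver as
the $q$-Schur algebra. We also obtain the comparison for $H^1(G,D)$ when $\ell$
divides $q - 1$.

For $D \not\simeq D'$, our result is a reduction: we do not compute the
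extension groups of $q$-Schur algebras, nor the branching term. For finite
reductive groups of other types we only prove the criterion.

\subsection{Related work}

Besides \cite{CPS} and \cite{Sha}, the quiver of $kG$ is known for blocks with
cyclic defect, from the Brauer trees of Fong and Srinivasan \cite{FS}. The
projective cover of the Steinberg module was studied by Ackermann \cite{Ack},
and that of a cuspidal module by Paige \cite{Pai}. General bounds for first
cohomology groups in non-defining characteristic were obtained by Guralnick and
Tiep \cite{GT}.

For symmetric groups, self-extensions are the subject of a conjecture of
Kleshchev and Martin (see \cite{KS,GKM}). We do not use it, and no extension
group for a symmetric group enters our formula. What we need about symmetric
groups is Kleshchev's branching theorem \cite{Kle}. Our treatment of cuspidal
modules relies on the integral description of the endomorphism ring of the
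Gelfand--Graev module, due to Helm and Moss \cite{Helm,HM} and, for other
groups as well, to Li and Shotton \cite{Li,LS}.

\subsection{Outline}

Section \ref{sec:prelim} collects what we need from modular Harish-Chandra
theory. In Section \ref{sec:quotient}, we define the algebra $C_G$ for a finite
reductive group and prove the criterion. Section \ref{sec:cuspidal} deals with
the cuspidal modules of $GL_n(q)$. In Section \ref{sec:gln}, we establish the
exact sequence and the dimension formula. Section \ref{sec:examples} contains
special cases.

\section{Preliminaries}
\label{sec:prelim}

Let $q$ be a power of a prime $p$, and let $\ell \neq p$ be a prime. We fix a
complete discrete valuation ring $\OM$ of characteristic zero, with residue
field $k = \overline{\FM}_\ell$, whose field of fractions $\KM$ contains enough
roots of unity for all the groups that occur. Modules are finitely generated.
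We write composites of extension classes with homomorphisms like composites of
maps.

\subsection{Harish-Chandra functors}

Let $G$ be the group of $\FM_q$-points of a connected reductive group over
$\FM_q$. By a \emph{Levi subgroup} $L$ of $G$ we mean the group of rational
points of a rational Levi complement of a rational parabolic subgroup. We write
$P = LU$ for the corresponding decomposition, and $e_U = |U|^{-1}\sum_{u \in U} u$.
Over $\Lambda = \KM$, $\OM$ or $k$, we have the functors
\[
R_L^G(M) = \Lambda G e_U \otimes_{\Lambda L} M, \qquad \sR_L^G(N) = e_U N.
\]
They are exact, transitive and biadjoint. Up to isomorphism of functors, they do
not depend on $P$, and they satisfy the Mackey formula \cite{DD,HL}.

We will need the adjunctions explicitly. View $R_L^G(M)$ as the space of
$P$-equivariant functions from $G$ to $M$. The $U$-invariant functions supported
on $P$ form a direct summand of $\sR_L^G R_L^G(M)$ isomorphic to $M$, with
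complement those vanishing on $P$. This is the term of the Mackey formula
indexed by the trivial double coset. Let $\iota$ and $\pi$ be its inclusion and
its projection. If $\beta : R_L^G(M) \to N$ is adjoint to $b : M \to \sR_L^G(N)$,
and $\alpha : N \to R_L^G(M)$ is adjoint to $a : \sR_L^G(N) \to M$, then
\begin{equation}\label{eq:adj}
\sR_L^G(\beta)\, \iota = b \qquad\text{and}\qquad \pi\, \sR_L^G(\alpha) = a.
\end{equation}

A module, simple or not, is \emph{cuspidal} if its Harish-Chandra restrictions
to all proper Levi subgroups vanish. Cuspidal modules are stable under
subquotients and extensions. By adjunction, there is no non-zero map, in either
direction, between a cuspidal module and a module Harish-Chandra induced from a
proper Levi subgroup.

\subsection{Harish-Chandra series}

For the next result, see \cite{Hiss}, \cite{GHM} or \cite[Chapter 1]{CE}.

\begin{theorem}\label{th:series}
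Let $D$ be a simple $kG$-module. There is a pair $(M,\tau)$, unique up to
conjugacy, with $M$ a Levi subgroup and $\tau$ a simple cuspidal $kM$-module,
such that $D$ is a quotient of $Y = R_M^G(\tau)$. The module $D$ also embeds in
$Y$. The functor $\Hom(Y,-)$ induces a bijection from the simple quotients of
$Y$ to the simple $\End(Y)$-modules.
\end{theorem}

In particular, $D$ is the image of an endomorphism of $Y$. Such images are
governed by the following theorem of Cabanes \cite[Theorem 1.25]{CE}.

\begin{theorem}\label{th:cabanes}
Let $Y$ be a module over a finite dimensional algebra, such that $\End(Y)$ is a
Frobenius algebra. Then the functor $\Hom(Y,-)$, with values in
$\End(Y)$-modules, is fully faithful on the modules which are images of
endomorphisms of direct powers of $Y$.
\end{theorem}

\subsection{General linear groups}
\label{subsec:gl}

Let $G_n = GL_n(q)$, which we identify with its dual group. We write $M \circ N$
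for the Harish-Chandra induction of $M \boxtimes N$ from $G_a \times G_b$ to
$G_{a+b}$, and $r_d$ for the Harish-Chandra restriction from $G_n$ to
$G_d \times G_{n-d}$. The following facts are due to Dipper \cite{Dip} and James
\cite{James}; see also \cite[Chapter 2]{BDK}.

The ordinary cuspidal characters $\chi_t$ of $G_n$ are indexed by the conjugacy
classes of elements $t$ with irreducible characteristic polynomial. The Lusztig
series $\EC(G_n,t)$ consists of $\chi_t$ alone. The reduction of $\chi_t$ is a
simple cuspidal module $\sigma_t$, and all simple cuspidal modules arise in this
way. If the $\ell'$-parts of $t$ and $t'$ are conjugate, then
$\sigma_t \simeq \sigma_{t'}$. If not, these modules lie in different blocks.
Hence, for simple cuspidal modules,
\begin{equation}\label{eq:distinct}
\sigma \not\simeq \sigma' \ \Longrightarrow\ \Ext^1_{kG_n}(\sigma,\sigma') = 0.
\end{equation}

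If $\sigma$ is a simple cuspidal $kG_d$-module, then $\End(\sigma^{\circ m})$ is
the Hecke algebra $\HC_m(q^d)$ of $\SG_m$ over $k$. Its generator $T_i$ is
induced from an endomorphism of the product $\sigma \circ \sigma$ of the $i$th
and $(i+1)$st factors.

By Theorem \ref{th:series}, a simple $kG_n$-module $D$ is a quotient of
\[
Y = \sigma_1^{\circ m_1} \circ \cdots \circ \sigma_h^{\circ m_h},
\]
where the $\sigma_i$ are distinct simple cuspidal modules of groups $G_{d_i}$.
The multiset in which $\sigma_i$ has multiplicity $m_i$ is the \emph{cuspidal
support} of $D$. By the Mackey formula we have
$\End(Y) = \bigotimes_i \HC_{m_i}(q^{d_i})$, which is a Frobenius algebra. So
\[
V(D) := \Hom(Y,D) = V_{\sigma_1}(D) \boxtimes \cdots \boxtimes V_{\sigma_h}(D),
\]
with $V_{\sigma_i}(D)$ a simple $\HC_{m_i}(q^{d_i})$-module. This does not depend
on the order of the $\sigma_i$, since the product $\circ$ is commutative up to
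natural isomorphism.

\section{A quotient of the group algebra}
\label{sec:quotient}

In this section, $G$ is any finite reductive group.

\subsection{Definition and compatibility with restriction}

Let $e_G \in \KM G$ be the sum of the central idempotents of the characters
lying in the Lusztig series $\EC(G,s)$, with $s$ of order prime to $\ell$. We set
\[
I_G^\OM = \{x \in \OM G \mid e_G x = 0\},
\]
we let $I_G$ be the image of this ideal in $kG$, and we define
\[
C_G = kG/I_G = k \otimes_\OM \OM G e_G.
\]
If the centre of the algebraic group is connected and $\ell$ is good, for
instance for $G = G_n$, then these characters form a basic set \cite{GH}, so
that every simple $kG$-module is a $C_G$-module.

Harish-Chandra induction respects Lusztig series. Thus $e_G$ and $e_L$ act in
the same way on $e_U N$ for any $\KM G$-module $N$, that is, $e_G e_U = e_L e_U$.

\begin{lemma}\label{lem:ideal}
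For any Levi subgroup $L$, we have
\[
e_U I_G = I_L\, e_U\, kG \qquad\text{and}\qquad I_G\, e_U = kG\, e_U\, I_L.
\]
\end{lemma}

\begin{proof}
If $M$ is a projective $\OM L$-module, then
$I_L^\OM M = \{m \in M \mid e_L m = 0\}$. Indeed, this is clear for free modules,
and passes to direct summands. Now $e_U$ commutes with $L$, so $M = e_U \OM G$ is
a projective left $\OM L$-module. On it, $e_L$ acts as $e_G$. Therefore
\[
I_L^\OM\, e_U \OM G = e_U \OM G \cap I_G^\OM = e_U I_G^\OM .
\]
Taking images in $kG$ gives the first equality. The second one is symmetric.
\end{proof}

\begin{corollary}\label{cor:ideal}
Let $N$ be a $kG$-module, and let $N_0$ be the largest submodule killed by $I_G$.
\begin{enumerate}
\item If $N$ is a $C_G$-module, then $\sR_L^G(N)$ is a $C_L$-module for every $L$.
\item If $\sR_L^G(N)$ is a $C_L$-module for every proper Levi subgroup $L$, then
$I_G N$ and $N/N_0$ are cuspidal.
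\end{enumerate}
\end{corollary}

\begin{proof}
The first equality of the lemma gives $e_U I_G N = I_L e_U N$. This proves (1),
and the assertion about $I_G N$ in (2). If $I_L e_U N = 0$, then the second
equality gives $I_G e_U N = 0$. Hence $e_U N \subset N_0$, and $e_U$ kills
$N/N_0$.
\end{proof}

\subsection{Cuspidal parts}

The Harish-Chandra restriction of a simple module need not be semisimple, but
its cuspidal submodules split off.

\begin{lemma}\label{lem:split}
Let $D$ be a simple $kG$-module in the series of $(M,\tau)$, and let $L$ be a
Levi subgroup. Then
\[
\sR_L^G(D) = D_L^\cu \oplus D_L^\nc,
\]
where $D_L^\cu$ is semisimple and cuspidal, and $D_L^\nc$ has no non-zero cuspidal
submodule or quotient. If $L$ is not conjugate to $M$, then $D_L^\cu = 0$.
\end{lemma}

\begin{proof}
Let $Y = R_M^G(\tau)$. By the Mackey formula, $\sR_L^G(Y)$ is a direct sum of
modules $R_{{}^x M}^L({}^x\tau)$ with ${}^x M \subset L$. Let $Y^\cu$ be the sum
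of the terms with ${}^x M = L$, and $Y^\nc$ the sum of the others. Then $Y^\cu$ is
semisimple and cuspidal, and $Y^\nc$ has no non-zero cuspidal submodule or
quotient. So every endomorphism of $\sR_L^G(Y)$ preserves both summands.

Write $D$ as the image of $\varphi \in \End(Y)$. By exactness, $\sR_L^G(D)$ is the
direct sum of the images of $Y^\cu$ and $Y^\nc$ under $\sR_L^G(\varphi)$. The
second image is both a submodule and a quotient of $Y^\nc$, whence the result.
\end{proof}

Consider now an extension of simple $kG$-modules
\[
0 \longrightarrow D' \longrightarrow E \longrightarrow D \longrightarrow 0.
\]
We denote by $E_L^\cu$ the inverse image of $D_L^\cu$ in $\sR_L^G(E)$, modulo
${D'_L}^{\nc}$. It is an extension of $D_L^\cu$ by ${D'_L}^{\cu}$.

\begin{theorem}\label{th:criterion}
Assume that $D$ and $D'$ are $C_G$-modules. Then $E$ is a $C_G$-module if and only
if $E_L^\cu$ is a $C_L$-module for every Levi subgroup $L$.
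\end{theorem}

\begin{proof}
The condition is necessary by Corollary \ref{cor:ideal}~(1). Assume that it holds.
We prove by induction on $|L|$ that $I_L$ kills $N = \sR_L^G(E)$; the case
$L = G$ is the theorem. Let $N^\cu$ and $N^\nc$ be the inverse images of $D_L^\cu$
and $D_L^\nc$ in $N$, so that $N = N^\cu + N^\nc$.

By induction and transitivity, Corollary \ref{cor:ideal}~(2) applies to the
$kL$-module $N$. So $I_L N$ and $N/N_0$ are cuspidal. Moreover, $I_L$ kills
$\sR_L^G(D)$ and $\sR_L^G(D')$.

The image of $N^\nc$ in $N/N_0$ is therefore a cuspidal quotient of $D_L^\nc$. It
is zero, that is, $I_L N^\nc = 0$. Next, $I_L N$ is a cuspidal submodule of
$\sR_L^G(D')$. Its projection to ${D'_L}^{\nc}$ is zero, so
$I_L N \subset {D'_L}^{\cu}$. But the assumption on $E_L^\cu$ says that
$I_L N^\cu \subset {D'_L}^{\nc}$. Hence $I_L N^\cu = 0$.
\end{proof}

\begin{corollary}
Let $D$ and $D'$ be simple $C_G$-modules whose Harish-Chandra series are attached
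to non-conjugate Levi subgroups. Then $\Ext^1_{kG}(D,D') = \Ext^1_{C_G}(D,D')$.
\end{corollary}

\begin{proof}
For each $L$, the module $E_L^\cu$ is isomorphic to $D_L^\cu$ or to
${D'_L}^{\cu}$.
\end{proof}

\section{Self-extensions of cuspidal modules}
\label{sec:cuspidal}

From now on, we consider general linear groups.

\subsection{Lifts}

\begin{definition}
A \emph{lift} of a simple cuspidal $kG_n$-module $\sigma$ is an ordinary
irreducible character whose reduction is $\sigma$. We say that $\sigma$ is
\emph{deformable} if it has at least two lifts.
\end{definition}

Let $\sigma = \sigma_t$, and let $s$ be the $\ell'$-part of $t$. The centralizer
of $s$ is $GL_m(Q)$, where $Q = q^f$ and $n = fm$. A lift of $\sigma$ is cuspidal,
so it is a character $\chi_{su}$, where $u$ is an $\ell$-element of $GL_m(Q)$ with
irreducible characteristic polynomial. Thus the lifts are in bijection with the
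orbits of size $m$ of $x \mapsto x^Q$ on the $\ell$-power roots of unity of
$\overline{\FM}_q$. In particular,
\begin{equation}\label{eq:param}
\sigma \text{ deformable} \ \Longrightarrow\ q^n = 1 \text{ in } k.
\end{equation}

\begin{lemma}\label{lem:lifts}
The module $\sigma$ is deformable, except in the following two cases:
\begin{enumerate}
\item[(a)] $m = 1$ and $\ell \nmid Q - 1$;
\item[(b)] $m > 1$, $\ell$ is odd and $Q$ generates $(\ZM/\ell^2\ZM)^\times$.
\end{enumerate}
In case (b), we have $m = (\ell-1)\ell^{j-1}$ for some $j \geq 1$, and the orbit
of size $m$ consists of all the roots of unity of order $\ell^j$.
\end{lemma}

\begin{proof}
If $m = 1$, the number of lifts is the $\ell$-part of $Q-1$. Suppose that $m > 1$
and that there is a single orbit of size $m$. Since the size of an orbit depends
only on the order of its elements, this orbit consists of all the roots of some
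order $\ell^j$, and $Q$ generates $(\ZM/\ell^j\ZM)^\times$. If $\ell = 2$, this
forces $j = m = 2$; but then the roots of order $8$ also have orbits of size $2$.
So $\ell$ is odd. If $Q$ did not generate $(\ZM/\ell^2\ZM)^\times$, we would have
$j = 1$, and the roots of order $\ell^2$ would also have orbits of size $m$.

Conversely, in case (b) the integer $Q$ generates all the groups
$(\ZM/\ell^j\ZM)^\times$, and these have distinct orders.
\end{proof}

\subsection{The Gelfand--Graev module}

We fix a way of lifting the elements of $\overline{\FM}_q^\times$ to roots of
unity in characteristic zero. Let $B_n$ be the $\OM$-span of the Brauer characters
of $G_n$ \emph{in characteristic $p$}. It is a ring of functions on the semisimple
classes of $G_n$. For $t$ semisimple with lifted eigenvalues $t_1,\dots,t_n$, let
$y_i(t)$ be the $i$th elementary symmetric function of $t_1 - 1,\dots,t_n - 1$.

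Let $\Gamma_n$ be the Gelfand--Graev $\OM G_n$-module. It is of the form
$\OM G_n \gamma$ for an idempotent $\gamma$. Its character is multiplicity-free,
with one constituent in each series $\EC(G_n,t)$. An endomorphism of $\Gamma_n$
acts on this constituent by a scalar, and so defines a function of $t$. If $P$ is
a monic polynomial, let $P^{[q]}$ be the monic polynomial whose roots are the
$q$th powers of those of $P$.

\begin{theorem}[\cite{Helm,HM}, \cite{Li,LS}]\label{th:GG}
The above map is an isomorphism $\End(\Gamma_n) \simeq B_n$. Moreover, $B_n$
represents the functor which sends an $\OM$-algebra to the set of monic
polynomials $P$ of degree $n$, with invertible constant term, such that
$P^{[q]} = P$. The universal polynomial is $t \mapsto \prod_i (X - t_i)$.
\end{theorem}

As $y_1,\dots,y_n$ are, up to sign, the coefficients of $P$ in the powers of
$X - 1$, and as the determinant has finite order, these elements generate the
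$\OM$-algebra $B_n$. For $1 \leq j < n$, the equations
$y_{j+1} = \cdots = y_n = 0$ say that $P = (X-1)^{n-j}P'$. In that case,
$P^{[q]} = P$ is equivalent to $P'^{[q]} = P'$. Hence
$B_n/(y_{j+1},\dots,y_n) \simeq B_j$, or in other words
\begin{equation}\label{eq:kernel}
(y_{j+1},\dots,y_n) = \{ b \in B_n \mid b(t' \oplus 1) = 0
\text{ for all semisimple } t' \in G_j \}.
\end{equation}

Parabolic induction of Brauer characters in characteristic $p$ gives a map
\[
\Ind_j : B_j \otimes B_{n-j} \longrightarrow B_n, \qquad
\Ind_j(b)(t) = \sum_W b(t|_W, t|_{\FM_q^n/W}),
\]
where $W$ runs over the $t$-stable subspaces of dimension $j$ of $\FM_q^n$. This
map is $B_n$-linear, where $B_n$ acts on the source by restriction to block
diagonal matrices.

\begin{lemma}\label{lem:ind}
If $N$ is a cuspidal $kG_n$-module and $1 \leq j < n$, then the image of $\Ind_j$
acts by zero on $\Hom(\Gamma_n,N)$.
\end{lemma}

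\begin{proof}
Let $Z = \Gamma_j \circ \Gamma_{n-j}$. The modules $r_j(\Gamma_n)$ and
$\Gamma_j \boxtimes \Gamma_{n-j}$ are projective, and have the same character by
Rodier's theorem \cite[Theorem 2.9]{DLM}. So they are isomorphic, and
\[
\gamma Z = \Hom(\Gamma_n,Z) \simeq \End(\Gamma_j \boxtimes \Gamma_{n-j})
= B_j \otimes B_{n-j}.
\]
Since $r_j$ respects Lusztig series, $B_n$ acts here by restriction. Thus we may
view $\Ind_j$ as a $\gamma \OM G_n \gamma$-linear map
$\gamma Z \to \gamma \OM G_n \gamma$.

Any such map is the restriction of a homomorphism $g : Z \to \OM G_n\gamma$.
Indeed, composition with the symmetrizing form of $\OM G_n$ identifies both spaces
of maps with $\Hom_\OM(\gamma Z,\OM)$. It follows that each element of the image
of $\Ind_j$ is an endomorphism of $\Gamma_n$ which factors through $Z$. But
$\Hom(Z,N) = 0$, as $N$ is cuspidal.
\end{proof}

\subsection{The dimension of $\Ext^1(\sigma,\sigma)$}

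\begin{theorem}\label{th:cuspidal}
Let $\sigma$ be a simple cuspidal $kG_n$-module. Then $\Ext^1_{kG_n}(\sigma,\sigma)$
has dimension one if $\sigma$ is deformable, and is zero otherwise.
\end{theorem}

\begin{proof}
We keep the notation $s$, $m$, $Q$. By \cite{BR}, the sum of the blocks of
$\OM G_n$ attached to $s$ is Morita equivalent to the sum of the unipotent blocks
of $\OM GL_m(Q)$, by an equivalence which takes $\chi_{su}$ to $\chi_u$. So we may
assume that $s = 1$ and $\sigma = \sigma_u$, with $u$ an $\ell$-element. The case
$n = 1$ is clear, since $G_1$ is cyclic of order $q-1$. Let $n > 1$.

\emph{Lower bound.} Suppose that $\rho$ and $\rho'$ are matrix representations
over $\OM$, with distinct characters, which both reduce to $\sigma$. Let $\varpi$
be a uniformizer. Choose $\rho'$ in its conjugacy class so that
$\rho \equiv \rho' \bmod \varpi^i$ with $i \geq 1$ maximal. Then
$\varpi^{-i}(\rho' - \rho)$ reduces to a cocycle, which is not a coboundary by
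maximality. So $\Ext^1(\sigma,\sigma) \neq 0$ when $\sigma$ is deformable.

\emph{Upper bound.} The space $\Hom(\Gamma_n,\sigma)$ has dimension one, and
$b \in B_n$ acts on it by the reduction of $b(u)$. This is also the reduction
$\overline{b(1)}$ of $b(1)$. Let $\tilde\sigma$ be a self-extension of $\sigma$,
of class $\eta$. Then $b$ acts on $\Hom(\Gamma_n,\tilde\sigma)$ by
\[
\overline{b(1)} + \partial_\eta(b)\,\epsilon,
\]
where $\epsilon$ is induced by $\tilde\sigma \to \sigma \to \tilde\sigma$. The map
$\partial_\eta : B_n \to k$ is a derivation which depends linearly on $\eta$.

If $\partial_\eta = 0$, then $\eta = 0$. To see this, let
$w : \Gamma_n \to \tilde\sigma$ lift a surjection onto $\sigma$. By projectivity,
$\Hom(\Gamma_n, \operatorname{Im} w) = wB_n$, which has dimension one when
$\partial_\eta = 0$. So $\operatorname{Im} w$ is simple, and splits the extension.

For $1 \leq j < n$, let $g_j = \Ind_j(y_j \otimes 1)$, where $y_j \in B_j$ is the
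function $t' \mapsto \prod_i(t'_i - 1)$. We evaluate $g_j$ at $t' \oplus 1$, with
$t' \in G_j$. A subspace $W$ contributes only if $1$ is not an eigenvalue on $W$.
There is one such subspace if $1$ is not an eigenvalue of $t'$, and none otherwise.
In both cases $g_j(t' \oplus 1) = y_j(t' \oplus 1)$. By \eqref{eq:kernel}, we get
$g_j - y_j \in (y_{j+1},\dots,y_n)$. Setting $J = (g_1,\dots,g_{n-1})$, we deduce
by descending induction that
\begin{equation}\label{eq:generated}
(y_1,\dots,y_n) \subset (y_n) + J.
\end{equation}
The module $\tilde\sigma$ is cuspidal, so $J$ kills $\Hom(\Gamma_n,\tilde\sigma)$
by Lemma \ref{lem:ind}. Since the $y_j$ generate $B_n$ and vanish at $1$, the
derivation $\partial_\eta$ is determined by $\partial_\eta(y_n)$. Hence
$\eta \mapsto \partial_\eta(y_n)$ is injective, and
$\dim \Ext^1(\sigma,\sigma) \leq 1$.

\emph{Vanishing.} Suppose that $\sigma$ is not deformable. We are in case (b) of
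Lemma \ref{lem:lifts}, so $n = (\ell-1)\ell^{j-1}$, and the lifted eigenvalues of
$u$ are the roots of unity of order $\ell^j$. As $n$ is even, $y_n(u) = \ell$.

Let $a = 1$ if $j = 1$, and $a = n/\ell$ if $j > 1$. Put $b = \Ind_a(1)$. Then
$b(u) = 0$, and $b(1)$ is the number of subspaces of dimension $a$ of $\FM_q^n$.
The $\ell$-adic valuation of $q^i - 1$ is $1 + v_\ell(i)$ if $\ell - 1$ divides
$i$, and is zero otherwise. It follows that $v_\ell(b(1)) = 1$: this is immediate
for $j = 1$, and for $j > 1$ we find
$v_\ell(b(1)) = v_\ell\binom{\ell^{j-1}}{\ell^{j-2}} = 1$.

By \eqref{eq:generated}, there is $c \in B_n$ such that
\[
b \equiv b(1) + c\, y_n \pmod J.
\]
The elements of $J$ vanish at $u$, which stabilizes no proper non-zero subspace.
So $0 = b(1) + c(u)\,\ell$. Hence $c(u)$ is a unit, and so is $c(1)$. Finally, we
let the congruence act on $\Hom(\Gamma_n,\tilde\sigma)$. Both $b$ and $J$ act by
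zero, by Lemma \ref{lem:ind}, and $\overline{b(1)} = 0$. We obtain
$\overline{c(1)}\,\partial_\eta(y_n) = 0$, whence $\eta = 0$.
\end{proof}

\section{Extension groups for $GL_n(q)$}
\label{sec:gln}

In this section $G = G_n$. Let us recall the structure of $C_G$
\cite[Theorem 9.17]{CPS}; see also \cite{Tak} and \cite[Chapter 3]{BDK}.

\begin{theorem}\label{th:schur}
The algebra $C_G$ is Morita equivalent to
\[
\prod_s \ \bigotimes_i S_{q^{f_i}}(n_i,n_i),
\]
where $s$ runs over the classes of semisimple $\ell'$-elements of $G$, the
centralizer of $s$ is $\prod_i GL_{n_i}(q^{f_i})$, and $S_v(m,m)$ is the
$v$-Schur algebra over $k$.
\end{theorem}

These algebras are quasi-hereditary \cite{Don}. Hence, for every simple module $D$,
\begin{equation}\label{eq:noloop}
\Ext^1_{C_G}(D,D) = 0.
\end{equation}

\subsection{Removing a cuspidal factor}

If $\sigma$ is a simple cuspidal $kG_d$-module, with $1 \leq d \leq n$, and $N$ is
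a $kG$-module, we define the $kG_{n-d}$-module
\[
X_\sigma(N) = \Hom_{kG_d}(\sigma, r_d(N)).
\]
We need a variant of Lemma \ref{lem:split} in which cuspidality refers to the first
factor only.

\begin{lemma}\label{lem:partial}
Let $D$ be a simple $kG$-module. Then
\[
r_d(D) = \Bigl(\bigoplus_\sigma \sigma \boxtimes X_\sigma(D)\Bigr) \oplus D^{(d)},
\]
where $\sigma$ runs over the simple cuspidal $kG_d$-modules, and where the
restriction of $D^{(d)}$ to $G_d$ has no non-zero cuspidal submodule or quotient.

If $\sigma$ is not in the cuspidal support of $D$, then $X_\sigma(D) = 0$.
Otherwise, let $Y'$ be the product of the modules in the support, with one copy of
$\sigma$ omitted. Then $X_\sigma(D)$ is the image of an endomorphism of a direct
power of $Y'$.
\end{lemma}

\begin{proof}
Write $D$ as the image of an endomorphism $\varphi$ of
$Y = \tau_1 \circ \cdots \circ \tau_h$, where the $\tau_i$ are simple and cuspidal.
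By the Mackey formula, $r_d(Y)$ is the direct sum of the modules
\[
\bigl(\mathop{\circ}_{i \in S} \tau_i\bigr) \boxtimes
\bigl(\mathop{\circ}_{i \notin S} \tau_i\bigr),
\]
for the subsets $S$ of total degree $d$. The terms with $S = \{i\}$ and
$\tau_i \simeq \sigma$ add up to $\sigma \boxtimes Y'^{\oplus m}$, where $m$ is the
multiplicity of $\sigma$ in the support. The sum of the terms with $|S| > 1$ has no
non-zero cuspidal submodule or quotient for $G_d$. So $r_d(\varphi)$ preserves each
of these sums, and acts on $\sigma \boxtimes Y'^{\oplus m}$ through an endomorphism
of $Y'^{\oplus m}$. It remains to take images, as in Lemma \ref{lem:split}.
\end{proof}

\subsection{The exact sequence}

Let $D$ and $D'$ be simple. We denote by $i_\sigma$ and $p_\sigma$ the inclusion and
the projection of the summand $\sigma \boxtimes X_\sigma(D)$ of $r_d(D)$, and by
$i'_\sigma$ and $p'_\sigma$ those for $D'$. Given $\xi \in \Ext^1_{kG}(D,D')$, we
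restrict the class $p'_\sigma\, r_d(\xi)\, i_\sigma$ from $G_d \times G_{n-d}$ to
$G_d$. The result is invariant under $G_{n-d}$, so it is an element
\[
\Theta_\sigma(\xi) \in \Ext^1_{kG_d}(\sigma,\sigma) \otimes
\Hom_{kG_{n-d}}(X_\sigma(D),X_\sigma(D')).
\]
Let $\Theta$ be the sum of the maps $\Theta_\sigma$, over all $d$ and all $\sigma$.

\begin{theorem}\label{th:sequence}
For all simple $kG$-modules $D$ and $D'$, we have a split exact sequence
\begin{multline*}
0 \longrightarrow \Ext^1_{C_G}(D,D') \longrightarrow \Ext^1_{kG}(D,D') \\
\stackrel{\Theta}{\longrightarrow} \bigoplus_\sigma \Ext^1(\sigma,\sigma) \otimes
\Hom(X_\sigma(D),X_\sigma(D')) \longrightarrow 0.
\end{multline*}
\end{theorem}

We first determine the kernel of $\Theta$, and then construct a section.

\begin{proposition}\label{prop:kernel}
An extension $E$ of $D$ by $D'$, of class $\xi$, is a $C_G$-module if and only if
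$\Theta(\xi) = 0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:partial} and \eqref{eq:distinct}, the vanishing of $\Theta(\xi)$
is equivalent to the following condition.
\begin{itemize}
\item[$(*)$] For all $d$, all simple cuspidal $kG_d$-modules $\sigma$, $\sigma'$, and
all $kG_d$-linear maps $x : \sigma \to r_d(D)$ and $z : r_d(D') \to \sigma'$, the
class $z\, r_d(\xi)\, x \in \Ext^1_{kG_d}(\sigma,\sigma')$ is zero.
\end{itemize}

Suppose that $E$ is a $C_G$-module. By Corollary \ref{cor:ideal}, $r_d(E)$ is killed
by $I_{G_d \times G_{n-d}}$, which contains $I_{G_d}$. So the classes in $(*)$ come
from $\Ext^1_{C_{G_d}}(\sigma,\sigma')$. This group is zero by \eqref{eq:distinct}
and \eqref{eq:noloop}.

Conversely, assume $(*)$. By Theorem \ref{th:criterion}, it suffices to show that
$E_L^\cu$ splits for every $L = G_{d_1} \times \cdots \times G_{d_h}$. This is an
extension of semisimple modules. So we must show that
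\[
\zeta = z\, \sR_L^G(\xi)\, x \in \Ext^1_{kL}(\tau,\tau')
\]
vanishes, for all simple cuspidal $kL$-modules $\tau$ and $\tau'$, and all
$kL$-linear maps $x : \tau \to \sR_L^G(D)$ and $z : \sR_L^G(D') \to \tau'$. By the
K\"unneth formula, $\zeta$ is zero as soon as its restriction to each factor
$G_{d_j}$ is zero. Since Harish-Chandra restriction does not depend on the parabolic
subgroup, we may permute the factors and assume that $j = 1$.

Now $\sR_L^G$ is obtained from $r_{d_1}$ by applying an idempotent of $kG_{n-d_1}$.
As a functor to $kG_{d_1}$-modules, it is therefore a direct summand of $r_{d_1}$.
The restrictions of $\tau$ and $\tau'$ to $G_{d_1}$ are direct sums of simple
cuspidal modules. Hence the restriction of $\zeta$ vanishes by $(*)$.
\end{proof}

\begin{proposition}\label{prop:section}
Let $\sigma$ be a simple cuspidal $kG_d$-module, let $\eta \in \Ext^1(\sigma,\sigma)$
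and let $g : X_\sigma(D) \to X_\sigma(D')$ be a homomorphism. There is a class
$\xi \in \Ext^1_{kG}(D,D')$, bilinear in $(\eta,g)$, such that
$\Theta_\sigma(\xi) = \eta \otimes g$ and $\Theta_{\sigma'}(\xi) = 0$ for
$\sigma' \not\simeq \sigma$.
\end{proposition}

\begin{proof}
Put $X = X_\sigma(D)$, and let $\tilde\sigma$ be an extension of class $\eta$. Let
\[
\alpha : D \longrightarrow \sigma \circ X \qquad\text{and}\qquad
\beta : \sigma \circ X \longrightarrow D'
\]
be adjoint to $p_\sigma$ and to $i'_\sigma (1 \boxtimes g)$ respectively. Let
$\omega$ be the class of the extension
\[
0 \longrightarrow \sigma \circ X \longrightarrow \tilde\sigma \circ X
\longrightarrow \sigma \circ X \longrightarrow 0,
\]
and define $\xi = \beta\, \omega\, \alpha$.

Let $\sigma'$ be a simple cuspidal $kG_{d'}$-module. Since $\tilde\sigma$ is
cuspidal, the Mackey formula expresses $r_{d'}(\omega)$ as the direct sum of at most
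two extensions, $\omega_1$ and $\omega_2$. In $\omega_1$, which is present only for
$d' \geq d$, the module $\tilde\sigma$ is multiplied with the first factor of
$r_{d'-d}(X)$, inside $G_{d'}$. In $\omega_2$, it is multiplied with the second
factor of $r_{d'}(X)$, inside $G_{n-d'}$. Accordingly, $\Theta_{\sigma'}(\xi)$ is a
sum of two contributions.

As an extension of $kG_{d'}$-modules, $\omega_2$ is a direct sum of copies of
\[
0 \longrightarrow \sigma \otimes r_{d'}(X) \longrightarrow
\tilde\sigma \otimes r_{d'}(X) \longrightarrow \sigma \otimes r_{d'}(X)
\longrightarrow 0,
\]
where $G_{d'}$ acts on $r_{d'}(X)$ only. This splits, so $\omega_2$ contributes zero.

If $d' > d$, then the terms of $\omega_1$ are, as $kG_{d'}$-modules, Harish-Chandra
induced from the proper Levi subgroup $G_d \times G_{d'-d}$. They receive no non-zero
map from $\sigma'$, so $\omega_1$ contributes zero as well.

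If $d' = d$, then $\omega_1$ is the term of the trivial double coset, namely
$\eta \boxtimes 1_X$. By \eqref{eq:adj}, its contribution to $r_d(\xi)$ is
\[
r_d(\beta)\, \iota\, (\eta \boxtimes 1_X)\, \pi\, r_d(\alpha)
= i'_\sigma\, (\eta \boxtimes g)\, p_\sigma .
\]
Composing with $p'_{\sigma'}$ and $i_{\sigma'}$ gives $\eta \boxtimes g$ if
$\sigma' = \sigma$, and zero otherwise.
\end{proof}

Theorem \ref{th:sequence} follows from Propositions \ref{prop:kernel} and
\ref{prop:section}.

\subsection{The branching term}

\begin{proposition}\label{prop:branching}
The space $\Hom(X_\sigma(D),X_\sigma(D'))$ is zero unless $D$ and $D'$ have the same
cuspidal support, and this support contains $\sigma$. In that case, if $\sigma$ is a
$kG_d$-module and has multiplicity $m$, this space is isomorphic to
\[
\Hom_{\HC_{m-1}(q^d)}(V_\sigma(D),V_\sigma(D')) \otimes
\bigotimes_{\sigma' \not\simeq \sigma} \Hom(V_{\sigma'}(D),V_{\sigma'}(D')).
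\]
\end{proposition}

\begin{proof}
We may assume that both supports contain $\sigma$. By Lemma \ref{lem:partial},
$X_\sigma(D)$ is a quotient of a power of $Y'$, and $X_\sigma(D')$ is a submodule of
a power of the analogous module $Y''$ for $D'$. If the supports differ, then
$\Hom(Y',Y'') = 0$ by the Mackey formula. This proves the first assertion.

Suppose that the supports agree, and put $Y = \sigma \circ Y'$. The algebra $\End(Y')$
is the parabolic subalgebra of $\End(Y)$ in which the factor $\HC_m(q^d)$ is replaced
by the copy of $\HC_{m-1}(q^d)$ generated by $T_2,\dots,T_{m-1}$. By adjunction,
\[
\Hom(Y',X_\sigma(D)) = \Hom(\sigma \boxtimes Y', r_d(D)) = \Hom(Y,D) = V(D)
\]
as $\End(Y')$-modules, and similarly for $D'$. By Lemma \ref{lem:partial} and Theorem
\ref{th:cabanes}, the space in question is $\Hom_{\End(Y')}(V(D),V(D'))$.
\end{proof}

If $\sigma$ is deformable, then $\HC_m(q^d) = k\SG_m$ by \eqref{eq:param}. So
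$V_\sigma(D)$ is the simple module $D^\mu$ attached to an $\ell$-regular partition
$\mu = \mu_\sigma(D)$ of $m$.

Recall that the residue of the node $(i,j)$ is $j - i$ modulo $\ell$. A removable node
$A$ of $\mu$ is \emph{normal} if one can assign to each addable node above $A$, of the
same residue as $A$, a removable node of that residue lying strictly between the two,
in an injective way. Let $\nor(\mu)$ be the number of normal nodes. By Kleshchev's
theorem \cite[Theorem 11.2.7]{Kle},
\begin{equation}\label{eq:normal}
\dim \End_{k\SG_{m-1}}(D^\mu) = \nor(\mu).
\end{equation}

\begin{theorem}\label{th:main}
Let $D$ and $D'$ be non-isomorphic simple $kGL_n(q)$-modules.
\begin{enumerate}
\item We have
\[
\dim \Ext^1_{kG}(D,D) = \sum_\sigma \nor(\mu_\sigma(D)),
\]
where $\sigma$ runs over the distinct deformable modules in the cuspidal support of
$D$.
\item Suppose that $D$ and $D'$ have the same cuspidal support, and that it contains a
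deformable module $\sigma$, of multiplicity $m$, such that
$V_{\sigma'}(D) \simeq V_{\sigma'}(D')$ for all $\sigma' \not\simeq \sigma$. Then
\[
\Ext^1_{kG}(D,D') \simeq \Ext^1_{C_G}(D,D') \oplus
\Hom_{k\SG_{m-1}}\bigl(D^{\mu_\sigma(D)}, D^{\mu_\sigma(D')}\bigr).
\]
\item In all other cases, $\Ext^1_{kG}(D,D') = \Ext^1_{C_G}(D,D')$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{th:cuspidal}, only the deformable $\sigma$ contribute to Theorem
\ref{th:sequence}, each with the space described in Proposition \ref{prop:branching}.
For (1), we conclude by \eqref{eq:noloop} and \eqref{eq:normal}. For (2) and (3), note
that $\sigma$ can contribute only if the supports agree and the labels $V_{\sigma'}$
agree for all $\sigma' \not\simeq \sigma$. As $D \not\simeq D'$, this holds for at most
one $\sigma$.
\end{proof}

\section{Some special cases}
\label{sec:examples}

\subsection{Unipotent blocks}

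The cuspidal support of a simple module in a unipotent block consists of modules
$\sigma_u$, with $u$ an $\ell$-element. For these we have $Q = q$ in Lemma
\ref{lem:lifts}. Since the number \eqref{eq:normal} is never zero, Theorem
\ref{th:main} gives the following.

\begin{corollary}
Let $D$ be a simple module in a unipotent block of $kGL_n(q)$. Then
$\Ext^1_{kG}(D,D) = 0$ if and only if one of the following conditions holds:
\begin{enumerate}
\item $\ell$ is odd and $q$ is a primitive root modulo $\ell^2$;
\item $\ell \nmid q - 1$ and $D$ is a quotient of the permutation module on the set of
complete flags.
\end{enumerate}
In case (1), the sum of the unipotent blocks has the same quiver as $S_q(n,n)$.
\end{corollary}

Outside case (1), the dimension of $\Ext^1_{kG}(D,D)$ is unbounded in the unipotent
blocks, for fixed $q$ and $\ell$. Indeed, some $\sigma_u$ is then deformable, and the
partition $(j(\ell-1),\dots,2(\ell-1),\ell-1)$ has $j$ normal nodes.

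\subsection{First cohomology}

For the trivial module $k$, the module $X_\sigma(k)$ is trivial if $\sigma$ is the
trivial module of $G_1$, and is zero otherwise. So Theorem \ref{th:sequence} gives the
following statement, in which the case $\ell \nmid q-1$ is that of \cite{CPS}.

\begin{corollary}
Let $D$ be a simple $kGL_n(q)$-module, and let $P$ be the stabilizer of a line. Then
\[
H^1(G,D) \simeq
\begin{cases}
\Ext^1_{C_G}(k,D) & \text{if } \ell \nmid q - 1,\\
\Ext^1_{C_G}(k,D) \oplus D^P & \text{if } \ell \mid q - 1.
\end{cases}
\]
\end{corollary}

\subsection{The case of $GL_2$}

Suppose that $\ell$ divides $q^2 - 1$. The principal block of $kGL_2(q)$ has two simple
modules, $k$ and $D$. If $\ell \mid q+1$, then $D$ is cuspidal, and the extension
between $k$ and $D$ comes from the $q$-Schur algebra. If not, $D$ is the Steinberg
module, the $q$-Schur algebra is semisimple, and the extension comes from the branching
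term. The dimensions are as follows.
\[
\begin{array}{|l|c|c|c|}
\hline
 & \Ext^1(k,k) & \Ext^1(k,D) & \Ext^1(D,D)\\
\hline
\ell = 2 & 1 & 1 & 1\\
\ell \text{ odd},\ \ell \mid q - 1 & 1 & 1 & 1\\
\ell = 3,\ q \equiv 2, 5 \bmod 9 & 0 & 1 & 0\\
\ell \text{ odd},\ \ell \mid q + 1, \text{ other cases} & 0 & 1 & 1\\
\hline
\end{array}
\]
The last two lines agree with the Brauer tree of the block, whose exceptional
multiplicity is one exactly in the third line.

\end{document}
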